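\documentclass[leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rec}[thm]{Recollection}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Strat}{\mathsf{Strat}}
\newcommand{\Acyc}{\mathsf{Acyc}}
\newcommand{\Inv}{\mathsf{Inv}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}

\title{The complexity of canonical stratifications of simplicial complexes}
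\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the cost of computing the canonical stratification of a finite simplicial complex into homology manifolds. For a complex with $s$ simplices and dimension at most $3$, Asai and Shah obtained the running time $O(s^2)$, or $O(s)$ if each simplex has boundedly many cofaces. We give an $O(s)$ algorithm that needs no such hypothesis and also applies to regular CW complexes.

We then show that the problem changes character in dimension $4$. There it is equivalent, up to logarithmic factors, to deciding whether a sparse matrix is invertible over the coefficient ring. Over $\QQ$ or $\FF_p$ the same equivalence holds in every fixed dimension $\geq 4$. In all these cases we obtain randomized algorithms running in time $\Ot(s^2)$, and any smaller exponent would carry over to sparse matrices. Over $\ZZ$, every fixed dimension can be handled in time $O(s^{\omega+\varepsilon})$, where $\omega$ is the exponent of matrix multiplication.
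\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The purpose of this paper is to find out how quickly the \emph{canonical stratification} of a simplicial complex can be computed. We start by recalling what this invariant records. Let $K$ be a finite complex of dimension $n$. A simplex is \emph{generic} if, on its open star, the local homology of $K$ is locally constant and agrees with that of $\RR^n$. The generic simplices form a homology $n$-manifold, whose components are the top strata. Deleting them leaves a complex of smaller dimension, which is treated in the same way, and so on until nothing remains. Unlike the homotopy type of $K$, the resulting decomposition detects boundaries, branch loci and pinch points. We use it in the form given by Asai and Shah \cite{AS}, who built on work of Nanda \cite{Nan}.

For an example, let $K$ be the suspension of a closed triangulated manifold $M$. Every simplex other than the two poles is generic, and the poles are generic exactly when $M$ has the homology of a sphere. If $M$ is a surface, this is decided by checking connectivity and counting simplices. The link of a pole is about as large as $K$, but in any complex of fixed dimension the links have bounded size on average. If $M$ is a $3$-manifold, then counting is of no use, since the Euler characteristic is always zero, and the evident way to proceed is to compute $H_1(M)$. On the other hand, the matrices that arise from $3$-manifolds are very special, and one might hope to exploit this. This raises the following.

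\medskip
\textbf{Question}: In which dimensions can the canonical stratification be computed in linear, or nearly linear, time without any assumption on the triangulation?
\medskip

We show that linear time suffices up to dimension $3$. From dimension $4$ on, a nearly linear algorithm would test the invertibility of an arbitrary sparse matrix in nearly linear time.

\subsection{Main contributions and related work}

Let $R$ be one of the rings $\ZZ$, $\QQ$, $\FF_p$. Our first result collects the upper bounds.

\begin{thm}\label{thm:upper}
Let $K$ be a simplicial complex of dimension $n$ with $s$ simplices. Its canonical stratification with coefficients in $R$ can be computed:
\begin{enumerate}
\item deterministically in time $O(s)$, if $n\leq 3$. This also holds for regular CW complexes, with $s$ the size of the Hasse diagram;
\item in randomized time $\Ot(s^2)$, if $n=4$, or if $n$ is fixed and $R$ is a field;
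\item in randomized time $O(s^{\omega+\varepsilon})$ for every $\varepsilon>0$, if $n$ is fixed and $R=\ZZ$;
\item in randomized time $\Ot(s^{\log_2 5})$ over a field and $O(s^{\log_2(1+2^\omega)+\varepsilon})$ over $\ZZ$, with constants independent of $n$.
\end{enumerate}
\end{thm}

Here $\log_2 5<2.33$. With the recent bound $\omega\leq 9/4$ \cite{OAI,Pas}, the two bounds over $\ZZ$ are $O(s^{2.26})$ and $O(s^{2.53})$.

To state the lower bounds, define the \emph{weight} of an $N\times N$ integer matrix $A=(a_{ij})$ to be $m=N+\sum_{i,j}|a_{ij}|$. For a matrix with bounded entries this is comparable to the length of its sparse encoding in words. We consider three problems.
\begin{itemize}
\item $\Strat_R(n)$: compute the canonical stratification of a simplicial complex of dimension $\leq n$.
\item $\Acyc_R(d)$: decide whether a simplicial complex of dimension $\leq d$ has vanishing reduced $R$-homology.
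\item $\Inv_R$: decide whether a square integer matrix, given by its nonzero entries, is invertible over $R$.
\end{itemize}
We say that a problem \emph{admits the exponent $c$} if a randomized algorithm solves it in time $\Ot(s^c)$ on complexes with $s$ simplices, respectively $\Ot(m^c)$ on matrices of weight $m$.

\begin{thm}\label{thm:equiv}
Let $c\geq 1$.
\begin{enumerate}
\item $\Strat_R(4)$ admits the exponent $c$ if and only if $\Inv_R$ does.
\item If $R$ is a field and $n\geq 4$ is fixed, then $\Strat_R(n)$ admits the exponent $c$ if and only if $\Inv_R$ does.
\item $\Strat_\ZZ(n)$ admits the exponent $c$ for every $n$ if and only if $\Acyc_\ZZ(d)$ does for every $d$. If $\Strat_\ZZ(8)$ admits the exponent $c$, then so do $\Inv_\ZZ$, $\Inv_\QQ$ and every $\Inv_{\FF_p}$.
\end{enumerate}
\end{thm}

Wiedemann's algorithm \cite{Wie} gives the exponent $2$ for $\Inv_R$, and to our knowledge no smaller exponent is known for any $R$. Thus Theorem \ref{thm:upper}(1) is optimal, and the exponent in Theorem \ref{thm:upper}(2) can be lowered exactly when the exponent of $\Inv_R$ can. We do not prove an unconditional superlinear lower bound, which by Theorem \ref{thm:equiv} would in dimension $4$ be such a bound for $\Inv_R$. We also leave open whether $\Strat_\ZZ(n)$ admits the exponent $2$ for $n\geq5$.

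These results relate to earlier work as follows.

\begin{itemize}
\item Stratification algorithms based on local homology were given by Nanda \cite{Nan} and by Brown and Wang \cite{BW}.\footnote{These papers impose somewhat different conditions on the strata. Our results concern the definition in \cite{AS}.} The best bounds we know of are those of Asai and Shah \cite[\S5.4]{AS}. They are $O(s^2)$ for $n\leq 3$ and $O(s\cdot\Theta(s))$ in general, where $\Theta(s)$ is the cost of a Smith normal form, and they drop to $O(s)$ if links have bounded size. Our algorithm keeps their top-down scheme. For simplicial complexes, removing the hypothesis on links when $n\leq3$ comes down to a double count. The more substantial point is that it cannot be removed for $n=4$ unless $\Inv_R$ admits the exponent $1$.

\item Asai and Shah showed that genericity can be read off from the homology groups of links, with no need to compute maps between them. They expected this to extend to regular CW complexes \cite[\S1.1]{AS}. Proposition \ref{prp:criterion} includes that extension. It is a cellular form of Bredon's theorem that homology manifolds are locally orientable \cite{Bre}.

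\item Edelsbrunner and Parsa \cite{EP} proved that computing Betti numbers of general complexes is as hard as computing the rank of a sparse matrix. This does not apply directly here, because stratification only requires the homology of links that are closed homology manifolds. Chambers, Parsa and Schreiber \cite{CPS} encoded sparse linear systems in $3$-manifolds in $\RR^3$. Their manifolds have quadratic size, which is too large for our purpose.

\item The two topological constructions in \S\ref{sec:thick} have close precedents. Berdnikov \cite[Thm.~3.1]{Ber} replaces a complex by one of bounded degree at polylogarithmic cost in size. Adiprasito, Lackenby, Souto and Yashfe \cite{ALSY} thicken $2$-complexes of bounded degree to manifolds and pass to the boundary to obtain homology spheres, following an idea of Gromov and Nabutovsky. See also Freedman and Hastings \cite{FH}. We need versions that control the dimension and the running time in all dimensions, so we include proofs.
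\end{itemize}

\subsection{Notation and conventions}

\begin{itemize}
\item All complexes are finite. The ring $R\in\{\ZZ,\QQ,\FF_p\}$ is fixed, and homology has coefficients in $R$ unless indicated. We write $R[n]$ for a copy of $R$ in degree $n$. A space is \emph{acyclic} if its reduced homology vanishes; the empty space is not acyclic.
\item We identify a regular CW complex with its poset $P$ of nonempty cells. We write $P_{\geq\sigma}$ and $P_{>\sigma}$ for the cofaces and the proper cofaces of $\sigma$. A coface of dimension $\dim\sigma+1$ is \emph{immediate}. The \emph{codimension} of $\sigma$ is $\dim P-\dim\sigma$.
\item Running times refer to a random access machine with words of logarithmic length. The notation $\Ot$ suppresses a fixed power of the logarithm of the input size. Constants may depend on $R$, on $\varepsilon$, and on any dimension that has been fixed.
\item A randomized algorithm may err with probability at most $1/3$. For decision problems, $O(\log s)$ repetitions reduce this to any fixed power of $1/s$.
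\end{itemize}

\section{Local homology of regular CW complexes}\label{sec:local}

Let $P$ be a regular CW complex of dimension $n$.

\begin{rec}\label{rec:cw}
The poset $P$ is graded by dimension. Every edge has two vertices. If $\sigma<\tau$ and $\dim\tau=\dim\sigma+2$, then exactly two cells lie strictly between $\sigma$ and $\tau$. The cellular boundary of a cell is the sum of its faces of one dimension less, each with a sign $\pm1$. See \cite[Ch.~IX]{Mas}.
\end{rec}

For $\sigma\in P$, let $C(\sigma)$ be the cellular chain complex of the pair $(P,P-P_{\geq\sigma})$. It is free on $P_{\geq\sigma}$. For $\sigma\leq\tau$ there is a projection $C(\sigma)\to C(\tau)$, and these maps make up the \emph{local homology sheaf} of $P$. If $\kappa$ is an $n$-cell, then $C(\kappa)=R[n]$.

\begin{dfn}\label{dfn:strat}
A cell $\sigma$ is \emph{generic} if $H_*(C(\sigma))\cong R[n]$ and $C(\sigma)\to C(\tau)$ is a quasi-isomorphism for every $\tau\geq\sigma$. By the two-out-of-three property, the set $G(P)$ of generic cells is closed upwards. It contains all $n$-cells, so its complement is a subcomplex of smaller dimension.

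Put $P^0=P$ and $P^{j+1}=P^j-G(P^j)$. The \emph{canonical stratification} is the map $\pi\colon P\to\{0,\dots,n\}$ that takes the value $\dim P^j$ on $G(P^j)$. Its \emph{strata} are the connected components of the posets $G(P^j)$.
\end{dfn}

For a simplicial complex and $R=\ZZ$, this is the canonical stratification of \cite[\S4]{AS}.

\begin{lem}\label{lem:codim1}
For an $(n-1)$-cell $\sigma$, the following are equivalent: $\sigma$ is generic; $H_*(C(\sigma))\cong R[n]$; $\sigma$ has exactly two proper cofaces.
\end{lem}
\begin{proof}
If $\sigma$ has $k$ proper cofaces, then $C(\sigma)$ is a map $R^k\to R$ with entries $\pm1$. Its homology is $R[n]$ exactly when $k=2$. In that case the kernel projects isomorphically onto both coordinates.
\end{proof}

\subsection{Spines}

For cells of higher codimension we discard the top cells of the link, in the manner of the tree--cotree decomposition of a surface \cite{Epp}.

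\begin{dfn}\label{dfn:spine}
Suppose that all $(n-1)$-cells in $P_{\geq\sigma}$ are generic. The \emph{dual graph} $\Gamma(\sigma)$ has the $n$-cells of $P_{\geq\sigma}$ as vertices and the $(n-1)$-cells of $P_{\geq\sigma}$ as edges. Each edge joins its two proper cofaces.

Suppose also that $\sigma$ has codimension $\geq2$, that $\Gamma(\sigma)$ is nonempty and connected, and that $T$ is a spanning tree of it. The \emph{spine} $S(\sigma)\subset C(\sigma)$ is the subcomplex spanned by all cells of $P_{\geq\sigma}$ other than the vertices and edges of $T$.
\end{dfn}

\begin{prp}\label{prp:criterion}
Let $\sigma$ have dimension $d\leq n-2$, and suppose that every $\tau>\sigma$ is generic. The following are equivalent.
\begin{enumerate}
\item[(a)] $\sigma$ is generic.
\item[(b)] $H_*(C(\sigma))\cong R[n]$.
\item[(c)] $\Gamma(\sigma)$ is nonempty and connected, and $S(\sigma)$ has zero homology.
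\end{enumerate}
In particular, (c) does not depend on the choice of spanning tree.
\end{prp}
\begin{proof}
We use induction on the codimension, so we may assume that $\Gamma(\tau)$ is nonempty and connected for every $\tau>\sigma$. In codimensions $0$ and $1$ this is clear.

Suppose first that a spanning tree $T$ of $\Gamma(\sigma)$ exists. The differential of $E=C(\sigma)/S(\sigma)$ is a signed incidence matrix of $T$. Removing leaves one at a time shows that it is surjective, and that its kernel is generated by a chain $z$ in which every $n$-cell of $P_{\geq\sigma}$ has coefficient $\pm1$. Therefore
\begin{equation}\label{eq:tree}
E\to C(\kappa)\ \text{ is a quasi-isomorphism for every $n$-cell }\kappa\geq\sigma.
\end{equation}

The implication (a)$\Rightarrow$(b) holds by definition. If (c) holds, then $C(\sigma)\to E$ is a quasi-isomorphism, and hence so is $C(\sigma)\to C(\kappa)$ for each $n$-cell $\kappa\geq\sigma$. Every $\tau>\sigma$ is generic and lies below such a $\kappa$. Two-out-of-three now gives (a).

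Assume (b). Then $\Gamma(\sigma)$ is nonempty. Suppose it is the disjoint union of nonempty graphs $\Gamma_1$ and $\Gamma_2$. For $\tau>\sigma$, the connected graph $\Gamma(\tau)$ lies in exactly one of them. This partitions $P_{>\sigma}$ into nonempty sets $U_1$ and $U_2$, with no element of $U_1$ comparable to an element of $U_2$. A minimal element $\rho_i$ of $U_i$ is an immediate coface of $\sigma$, so $\rho_1\pm\rho_2$ is a cycle of $C(\sigma)$ for a suitable sign. Since $d+1<n$, it equals $\partial(c_1+c_2)$ for some chains $c_i$ supported on $U_i$. Comparing supports gives $\rho_1=\partial c_1$. This contradicts $\partial\rho_1=\pm\sigma$, so $\Gamma(\sigma)$ is connected.

Every $n$-cycle of $C(\sigma)$ is a multiple of $z$, and by (b) some nonzero multiple is a cycle. As $R$ is a domain and $C(\sigma)$ is free, $z$ itself is a cycle. So $C(\sigma)\to E$ is an isomorphism on $H_n$. Neither complex has other homology, and (c) follows.
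\end{proof}

\begin{cor}\label{cor:tree}
In the situation of Proposition \ref{prp:criterion}, suppose that $\sigma$ has codimension $2$ or $3$ and that $\Gamma(\sigma)$ is nonempty and connected. Form a graph whose vertices are the $(d+1)$-cells of $S(\sigma)$ and whose edges are the $(d+2)$-cells of $S(\sigma)$, each joining the two cells that lie between it and $\sigma$. Then $\sigma$ is generic if and only if this graph is a tree.
\end{cor}
\begin{proof}
Orient the $(d+1)$-cells so that each has boundary $\sigma$. By Recollection \ref{rec:cw} and $\partial^2=0$, the boundary of a $(d+2)$-cell is then the difference of its two endpoints. So $S(\sigma)$ is a shift of the augmented chain complex of the graph.
\end{proof}

\begin{rem}\label{rem:simplicial}
If $P$ is simplicial, then $P_{>\sigma}$ is the poset of simplices of the link $\lk\sigma$. Up to the signs of its basis elements, $C(\sigma)$ is the augmented chain complex of $\lk\sigma$ shifted by $d+1$. If $\sigma$ has codimension $k$, then (b) says that $\lk\sigma$ has the homology of $S^{k-1}$. The spine corresponds to a subcomplex of $\lk\sigma$ of dimension at most $k-2$, which we also call the spine. Condition (c) asks that this subcomplex be acyclic.
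\end{rem}

\section{Acyclicity and sparse matrices}\label{sec:matrices}

We next bound the cost of testing a spine for acyclicity. In dimension $2$ this is the same problem as $\Inv_R$.

\begin{lem}\label{lem:two}
The problems $\Acyc_R(2)$ and $\Inv_R$ reduce to one another in deterministic linear time. More precisely, a matrix $A$ of size $N$ and weight $m$ yields a $2$-complex $X_A$ with $O(m)$ simplices whose reduced integral chain complex is homotopy equivalent to $A\colon\ZZ^N\to\ZZ^N$, placed in degrees $2$ and $1$.
\end{lem}
\begin{proof}
Let $X$ have dimension $\leq2$. If it is empty or disconnected, it is not acyclic. Otherwise contract a spanning tree. The reduced cellular chain complex of the quotient is a single matrix, from the triangles to the remaining edges, with at most three entries $\pm1$ in each column. The complex $X$ is acyclic if and only if this matrix is square and invertible over $R$.

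For the converse we use a presentation complex, much as in \cite{EP}. Take a wedge of circles $x_1,\dots,x_N$, each made of three edges. For each $j$, attach a disk along the word $x_1x_1^{-1}\prod_i x_i^{a_{ij}}$. This word is a closed edge path $(w_k)_{k\in\ZZ/L}$ with $L\geq6$. Triangulate the disk using new vertices $u$ and $u_k$ and the triangles
\[
\{w_k,w_{k+1},u_k\},\qquad \{w_{k+1},u_k,u_{k+1}\},\qquad \{u_k,u_{k+1},u\}.
\]
The result is $X_A$.
\end{proof}

We use Wiedemann's algorithm in the following form \cite{Wie,KS}. The determinant of an $N\times N$ matrix over $\FF_q$ with $w$ nonzero entries can be computed, with error probability at most $1/10$, in time $N(N+w)\log^{O(1)}(Nq)$.

\begin{prp}\label{prp:inv}
$\Inv_R$ admits the exponent $2$.
\end{prp}
\begin{proof}
The case $R=\FF_p$ is immediate. Put $z=\det A$ if $R=\QQ$, and $z=(\det A)^2-1$ if $R=\ZZ$. We must decide whether $z=0$. Since $|\det A|\leq\prod_i\sum_j|a_{ij}|\leq2^m$, a nonzero $z$ has at most $2m$ prime divisors. Choose $q$ uniformly among the first $20m$ primes, which can be listed in time $\Ot(m)$, and compute $z$ modulo $q$. The total error probability is at most $1/5$.
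\end{proof}

In the rest of this section, $X$ is a simplicial complex of arbitrary dimension with $N-1$ simplices, and no constant depends on $\dim X$. Let $D$ be the $N\times N$ matrix of the total differential of its augmented chain complex. It satisfies $D^2=0$. It has at most $N\log_2N$ nonzero entries, all equal to $\pm1$, because $2^{\dim X+1}\leq N$. Over a field we have $\rank D\leq N/2$, with equality if and only if $X$ is acyclic.

\subsection{Field coefficients}

Random diagonal scalings are a standard tool for sparse matrices \cite{Wie}. The relation $D^2=0$ allows a particularly simple one.

\begin{lem}\label{lem:diag}
Let $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_N)$ be a matrix of indeterminates. Over a field, the polynomial $\det(\Lambda D+D^{\mathsf T}\Lambda)$ is nonzero if and only if $X$ is acyclic.
\end{lem}
\begin{proof}
If $\rank D<N/2$, then the matrix has rank less than $N$. Otherwise $\ker D=\im D$. Choose a set $I$ of $N/2$ linearly independent columns of $D$, and let $J$ be the complementary set of indices. The coordinate subspace on $I$ meets $\ker D=\im D$ only in $0$. So $\im D$ projects injectively to the coordinates in $J$, and the square submatrix $D_{JI}$ is invertible. Set $\lambda_i=0$ for $i\in I$ and $\lambda_j=1$ for $j\in J$. With the indices in $I$ listed first, the matrix becomes
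\[
\begin{pmatrix}0&(D_{JI})^{\mathsf T}\\ D_{JI}&*\end{pmatrix},
\]
which is invertible.
\end{proof}

\begin{prp}\label{prp:field}
If $R$ is a field and $\Inv_R$ admits the exponent $c\geq1$, then acyclicity of $X$ can be decided in randomized time $\Ot(N^c)$.
\end{prp}
\begin{proof}
Let $R=\QQ$. The vectors $Dx$ and $D^{\mathsf T}x$ are orthogonal for every $x$, so the kernel of $D+D^{\mathsf T}$ is $\ker D\cap(\im D)^\perp$. Hence $X$ is acyclic if and only if $D+D^{\mathsf T}$ is invertible. This matrix has weight $\Ot(N)$.

Let $R=\FF_p$, and let $e$ be minimal with $p^e\geq10N$. Construct $\FF_{p^e}$ by exhaustive search in time $\Ot(N)$, and choose the $\lambda_i$ uniformly in it. If $X$ is not acyclic, then $\Lambda D+D^{\mathsf T}\Lambda$ is singular. If $X$ is acyclic, then it is invertible with probability at least $9/10$, by Lemma \ref{lem:diag} and the Schwartz--Zippel lemma. Replace each entry by the $e\times e$ matrix over $\FF_p$ of multiplication by that entry. This preserves invertibility and singularity. Lifting to integers in $[0,p)$ gives an instance of $\Inv_{\FF_p}$ of weight $O(e^2N\log N)=\Ot(N)$.
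\end{proof}

\subsection{Integer coefficients}

Over $\ZZ$ we have to treat all primes at once. We take the greatest common divisor of several random determinants, an idea used for Smith forms by Giesbrecht \cite{Gie01}. We rely on Storjohann's theorem \cite{Sto} that the determinant of an $N\times N$ integer matrix with entries of $O(\log N)$ bits can be computed in randomized time $O(N^{\omega+\varepsilon})$.

\begin{prp}\label{prp:integer}
Acyclicity of $X$ over $\ZZ$ can be decided in randomized time $O(N^{\omega+\varepsilon})$.
\end{prp}
\begin{proof}
By the universal coefficient theorem, $X$ is acyclic over $\ZZ$ if and only if it is acyclic over every $\FF_p$. Let $B$ be the least power of $2$ with $B\geq100N^3$. Let $H$ be an $N\times N$ matrix with independent entries uniform in $\{0,\dots,B-1\}$, and put
\[
\delta=\det(DH+HD).
\]
If $X$ is not acyclic over $\FF_p$, then $D$ has rank less than $N/2$ modulo $p$, so $p$ always divides $\delta$.

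We claim that if $X$ is acyclic over $\FF_p$, then $p\nmid\delta$ with probability at least $1/5$. In a suitable basis of $\FF_p^N$,
\[
D=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
DH+HD=\begin{pmatrix}H_{21}&H_{11}+H_{22}\\0&H_{21}\end{pmatrix},
\]
so $\delta\equiv(\det H_{21})^2$. Suppose $p\leq4N$. Then $H\bmod p$ is within total variation distance $N^2p/B\leq0.04$ of a uniform matrix. For a uniform matrix, $H_{21}$ is invertible with probability at least $\prod_{i\geq1}(1-2^{-i})>0.28$, which proves the claim in this case. Suppose $p>4N$. Then each entry of $H$ takes any given residue with probability at most $1/p+1/B\leq1/(2N)$. Modulo $p$, the determinant $\delta$ is a nonzero polynomial of degree $N$ in these entries. By the Schwartz--Zippel argument it vanishes with probability at most $1/2$. This proves the claim.

Now compute $2t$ independent samples of $\delta$, and accept if their greatest common divisor is $1$. This greatest common divisor is never $1$ unless $X$ is acyclic. If $X$ is acyclic, then one of the first $t$ samples is nonzero except with probability $(4/5)^t$. The first nonzero sample has $O(N\log N)$ bits, hence $O(N\log N)$ prime divisors. Each of them divides all of the last $t$ samples with probability at most $(4/5)^t$. So $t=O(\log N)$ suffices. Forming the matrices and the greatest common divisor costs $\Ot(N^2)$, and the determinants cost $O(N^{\omega+\varepsilon})$.
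\end{proof}

\section{Thickenings}\label{sec:thick}

We now go in the opposite direction and turn an arbitrary acyclicity problem into a stratification problem (Theorem \ref{thm:hard}). Fix $d\geq2$. The first step is to bound the degrees of the vertices. Apart from the running time, the following lemma is a weak form of \cite[Thm.~3.1]{Ber}.

\begin{lem}\label{lem:degree}
There is a constant $b=b(d)$ with the following property. Given a simplicial complex $X$ of dimension $\leq d$ with $s\geq2$ simplices, one can construct in time $\Ot(s)$ a simplicial complex $Y\simeq X$ of dimension $\leq d$, with $O(s\log^ds)$ simplices, in which each vertex has at most $b$ neighbours.
\end{lem}
\begin{proof}
After barycentric subdivision, the vertices of $X$ are coloured by $0,\dots,d$ so that the vertices of each simplex have distinct colours. Let $B$ be a complete rooted binary tree of height $h$, with $1\leq h=O(\log s)$, and assign distinct leaves $\ell(v)$ to the vertices $v$ of $X$. For a simplex $\sigma$, put
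\[
Q_\sigma=\gamma_0(\sigma)\times\dots\times\gamma_d(\sigma)\subset B^{d+1}.
\]
Here $\gamma_i(\sigma)$ is the path from the root to $\ell(v)$ if $\sigma$ has a vertex $v$ of colour $i$, and is the root otherwise. For $v$ of colour $i$, put
\[
U_v=\Bigl\{x\in\bigcup_\sigma Q_\sigma : x_i=\ell(v)\Bigr\},
\]
and let $U=\bigcup_vU_v$. This is a cubical subcomplex of $B^{d+1}$ of dimension $\leq d$, with $O(sh^d)$ cubes.

If $Q_\sigma$ meets $U_v$, then $v\in\sigma$. So for a nonempty set $\tau$ of vertices, $\bigcap_{v\in\tau}U_v$ is empty unless $\tau$ is a simplex. If $\tau$ is a simplex, the intersection is nonempty. It is then contractible: move every coordinate whose colour does not occur in $\tau$ towards the root at unit speed, a motion which preserves each $Q_\sigma$. The nerve theorem \cite[\S10]{Bjo} gives $U\simeq X$.

Each vertex of $B^{d+1}$ lies in at most $4^{d+1}$ cubes, so we may take for $Y$ the barycentric subdivision of $U$. To construct it, list the relevant cubes of each $Q_\sigma$ and remove repetitions by sorting.
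\end{proof}

The second step is the classical thickening of an immersed complex, arranged so that it takes linear time. For $d=2$, compare \cite[Thm.~22]{ALSY}. We use the following fact \cite[Ch.~3]{RS}. If $L$ is a subcomplex in the interior of a combinatorial manifold $T$, then the simplicial neighbourhood of $L$ in the second barycentric subdivision $T''$ is a combinatorial manifold with boundary that collapses to $L$. This \emph{regular neighbourhood} is the order complex of the poset of chains of simplices of $T$ whose least element lies in $L$.

\begin{lem}\label{lem:thicken}
Fix $b$. Let $Y$ be a nonempty simplicial complex of dimension $\leq d$ in which each vertex has at most $b$ neighbours. In time linear in the size of $Y$, one can construct a compact orientable combinatorial $2d$-manifold with boundary $W\simeq Y$.
\end{lem}
\begin{proof}
Fix $b^2+1$ points on the moment curve in $\RR^{2d}$, and call them colours. Fix also a triangulation $T$ of a large $2d$-simplex containing them in its interior, such that the convex hull of any $d+1$ or fewer colours is a subcomplex \cite[Ch.~2]{RS}. These data depend only on $b$ and $d$.

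Greedily colour the vertices of $Y$ so that distinct vertices at distance $\leq2$ have distinct colours. Extend linearly to a map $f\colon Y\to\RR^{2d}$. Two simplices with a common vertex have at most $2d+1$ vertices between them, and the images of these vertices are affinely independent. So $f$ is injective on every closed vertex star. Pulling $T$ back to each simplex gives a subdivision $Z$ of $Y$ for which $f\colon Z\to T$ is simplicial. Each closed vertex star of $Z$ lies in one of $Y$, so $f$ is injective on these stars too.

For a subcomplex $Z'\subset Z$, let $\cW(Z')$ be the set of pairs $(\sigma,c)$, where $\sigma\in Z'$ and $c$ is a chain of simplices of $T$ with least element $f(\sigma)$. Order it by
\[
(\sigma,c)\leq(\sigma',c')\quad\Longleftrightarrow\quad c\subset c'\ \text{ and }\ \sigma'\subset\sigma,
\]
and let $W(Z')$ be its order complex. If $f$ is injective on $Z'$, then $(\sigma,c)\mapsto c$ identifies $W(Z')$ with the regular neighbourhood of $f(Z')$ in $T''$. We claim that $W=W(Z)$ has the required properties.

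Let $(\sigma,c)$ be a vertex of $W$, and let $Z'$ be the closed star of a vertex of $\sigma$. Every element comparable to $(\sigma,c)$ lies in $\cW(Z')$. So the link of $(\sigma,c)$ in $W$ equals its link in $W(Z')$, which is a PL sphere or ball of dimension $2d-1$. Thus $W$ is a combinatorial manifold with boundary. The same observation shows that the simplicial map $W\to T''$ is injective on closed vertex stars. An orientation of $\RR^{2d}$ therefore pulls back to $W$.

Next consider the order-reversing map $\cW(Z)\to Z$ given by $(\sigma,c)\mapsto\sigma$. The preimage of the set of faces of a simplex is the poset of a regular neighbourhood of a simplex, so it is contractible. Quillen's fibre theorem \cite[\S10]{Bjo} gives $W\simeq Z$.

Finally, $T$ is fixed. So each simplex of $Y$ accounts for $O(1)$ simplices of $W$, and these can be listed in constant time.
\end{proof}

\begin{thm}\label{thm:hard}
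Given a simplicial complex $X$ of dimension $\leq d$ with $s\geq2$ simplices, one can construct in deterministic time $\Ot(s)$ a closed orientable combinatorial $(2d-1)$-manifold $M$, with $O(s\log^ds)$ simplices, such that for every $R$ the following are equivalent.
\begin{enumerate}
\item[(a)] $X$ is acyclic.
\item[(b)] $M$ has the homology of $S^{2d-1}$.
\item[(c)] Every simplex of the suspension of $M$ is generic.
\end{enumerate}
\end{thm}
\begin{proof}
For any closed combinatorial $(2d-1)$-manifold $M$, the simplices of the suspension other than the poles have spheres as links. They are generic by Lemma \ref{lem:codim1}, Proposition \ref{prp:criterion} and downward induction. The link of a pole is $M$, so the same proposition gives (b)$\Leftrightarrow$(c).

If $X$ is disconnected or $\chi(X)\neq1$, then $X$ is not acyclic for any $R$, and we output a fixed triangulation of $S^1\times S^{2d-2}$. Otherwise, Lemmas \ref{lem:degree} and \ref{lem:thicken} give a compact orientable $2d$-manifold $W\simeq X$, and we output $M=\partial W$. Lefschetz duality gives
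\begin{equation}\label{eq:duality}
H_i(W,M)\cong H^{2d-i}(X).
\end{equation}

If $X$ is acyclic, then $\Ht_i(M)\cong H_{i+1}(W,M)$. By \eqref{eq:duality} this is $R$ for $i=2d-1$ and zero otherwise, which is (b).

Conversely, assume (b). For $i<d$ the group \eqref{eq:duality} vanishes, since $\dim X\leq d$. So $\Ht_i(M)=0$ surjects onto $\Ht_i(W)$, and the reduced homology of $X$ is concentrated in degree $d$. There it is a submodule of the free module of $d$-chains, hence free. Its rank is $|\chi(X)-1|=0$, so $X$ is acyclic.
\end{proof}

\subsection{Change of coefficients}

Integral acyclicity in dimension $4$ can simulate linear algebra modulo any prime.

\begin{lem}\label{lem:smash}
Given a matrix $A$ of weight $m$ and a prime $q$, one can construct in time $\Ot(m\log q)$ a simplicial complex of dimension $4$ which is acyclic over $\ZZ$ if and only if $A$ is invertible modulo $q$.
\end{lem}
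\begin{proof}
Write $q=\sum_{i=0}^kb_i2^i$ in binary. Let $B$ be the square matrix with columns $2e_i-e_{i+1}$ for $0\leq i<k$, together with $\sum_ib_ie_i$. It has weight $O(\log q)$ and cokernel $\ZZ/q$. Thus the only reduced integral homology of the complex $X_B$ of Lemma \ref{lem:two} is $\ZZ/q$ in degree $1$.

Order the vertices of $X_A$ and $X_B$, give $X_A\times X_B$ the product triangulation, and attach a cone on $X_A\vee X_B$. The result $X$ has dimension $4$ and $O(m\log q)$ simplices, and $X\simeq X_A\wedge X_B$. By the K\"unneth theorem, $\Ht_{i+1}(X;\ZZ)\cong\Ht_i(X_A;\FF_q)$. These groups all vanish exactly when $A$ is invertible modulo $q$.
\end{proof}

\section{Stratification algorithm}\label{sec:alg}

Algorithm \ref{alg:main} follows the scheme of \cite{AS}, with the test of Proposition \ref{prp:criterion}(c). We call one pass through its outer loop a \emph{round}. Cofaces, codimensions, dual graphs and spines always refer to the current complex $Q$.

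\begin{algorithm}[H]
\caption{Canonical stratification of $P$}\label{alg:main}
\begin{algorithmic}[1]
\State $Q\gets P$
\While{$Q\neq\emptyset$}
  \State $r\gets\dim Q$; rebuild the lists of immediate cofaces in $Q$
  \State $G\gets$ the $r$-cells, and the $(r-1)$-cells with exactly two proper cofaces
  \For{$d\gets r-2$ \textbf{down to} $0$}
    \ForAll{$d$-cells $\sigma$ whose immediate cofaces all lie in $G$}
      \State search upwards from $\sigma$ to list $Q_{\geq\sigma}$ and its covering relations\label{line:search}
      \If{$\Gamma(\sigma)$ is nonempty and connected}
        \State choose a spanning tree of $\Gamma(\sigma)$ and form the spine
        \If{the spine is acyclic}\label{line:test}
          \State add $\sigma$ to $G$
        \EndIf
      \EndIf
    \EndFor
  \EndFor
  \State set $\pi=r$ on $G$, and label the connected components of $G$
  \State $Q\gets Q-G$
\EndWhile
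\end{algorithmic}
\end{algorithm}

By Lemma \ref{lem:codim1}, Proposition \ref{prp:criterion} and downward induction on $d$, each round ends with $G=G(Q)$. So the algorithm is correct as long as the tests in line \ref{line:test} are answered correctly. There are at most $n+1$ rounds.

\begin{rem}
Connectivity has to be checked inside $Q_{\geq\sigma}$. The pseudocode in \cite[\S5]{AS} checks only that the immediate cofaces of $\sigma$ lie in a single stratum, which is a weaker condition. For example, identify two distant vertices of a finely triangulated $2$-sphere. The result has a single $2$-stratum, but the link of the new vertex is a pair of circles. The procedure in \cite[\S4]{AS} is not affected by this.
\end{rem}

\subsection{Data structures}

We store the Hasse diagram by adjacency lists. Its size is the number of cells plus the number of covering relations. A simplex also stores its ordered list of vertices, from which signs are computed. For a simplicial complex of fixed dimension with consecutively numbered vertices, these data can be built from the list of simplices in time $O(s)$ by radix sort.

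Call $\sigma$ \emph{visited} in a round if line \ref{line:search} is executed for it. Let $t(\sigma)$ be the number of cells and covering relations in $Q_{\geq\sigma}$. The search follows coface lists only, so it never leaves $Q_{\geq\sigma}$. Cells already reached are marked by a time stamp in a single global array. Hence the search, the dual graph, the spanning tree and the Hasse diagram of the spine together cost $O(t(\sigma))$. In codimension $\leq3$, Corollary \ref{cor:tree} answers line \ref{line:test} in time $O(t(\sigma))$ as well. The rest of a round is linear in the size of the Hasse diagram.

\subsection{The case of dimension $\leq3$}

\begin{prp}\label{prp:linear}
Let $P$ be a regular CW complex of dimension $\leq3$ whose Hasse diagram has size $s$. Then Algorithm \ref{alg:main} runs in time $O(s)$.
\end{prp}
\begin{proof}
It suffices to show that $\sum t(\sigma)=O(s)$ in each round, where the sum runs over the visited cells. We may assume $r\in\{2,3\}$. Cells with no proper coface contribute at most $s$.

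Call a chain $x_0<\dots<x_r$ in $Q$ a \emph{good flag} if $x_{r-1}$ is generic. To specify one, first choose the covering relation $x_{r-2}<x_{r-1}$. There are then two choices for $x_r$, and if $r=3$ there are two choices for the vertex $x_0$ of the edge $x_1$. So there are at most $4s$ good flags.

Let $\sigma$ be a visited cell with a proper coface. Every proper coface of $\sigma$ is generic, and therefore lies below an $r$-cell. So each cell and each covering relation of $Q_{\geq\sigma}$ lies on a chain $x_0<\dots<x_r$ through $\sigma$. This chain is a good flag, because $x_{r-1}>\sigma$. A flag contains at most two visited cells, and at most seven cells and covering relations. Thus $\sum t(\sigma)\leq s+14\cdot4s$.
\end{proof}

\subsection{Time complexity in general}

From now on $P$ is a simplicial complex of dimension $n$ with $s$ simplices. Then $t(\sigma)\leq(n+1)|P_{\geq\sigma}|$, and the spine of $\sigma$ has fewer than $|P_{\geq\sigma}|$ simplices. A simplex has fewer than $2^{n+1}$ nonempty faces. Counting pairs $\sigma\leq\tau$ therefore gives, for $c\geq1$,
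\begin{equation}\label{eq:count}
\sum_{\sigma\in P}|P_{\geq\sigma}|^c\leq s^{c-1}\sum_{\sigma\in P}|P_{\geq\sigma}|\leq2^{n+1}s^c.
\end{equation}
When $n$ is not fixed we use the following estimate instead. Its proof is the usual induction for inequalities on the Boolean cube.

\begin{lem}\label{lem:cube}
Let $c\geq1$ and $\gamma=\log_2(1+2^c)$. Let $F$ be a finite family of finite sets that is closed under taking subsets. Then
\[
\Phi(F):=\sum_{\sigma\in F}\bigl|\{\tau\in F:\tau\supset\sigma\}\bigr|^c\leq|F|^\gamma .
\]
\end{lem}
\begin{proof}
We use induction on the ground set, the cases $F=\emptyset$ and $F=\{\emptyset\}$ being clear. Pick an element $v$, and put
\[
F_0=\{\sigma\in F:v\notin\sigma\},\qquad F_1=\{\sigma-v:v\in\sigma\in F\}\subset F_0 .
\]
Let $a\geq b$ be their sizes. The sets containing $v$ contribute $\Phi(F_1)$. For $\sigma\in F_0$, the number of supersets in $F$ is the sum of the numbers of supersets in $F_0$ and in $F_1$. Minkowski's inequality and the inductive hypothesis give
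\[
\Phi(F)\leq\bigl(a^{\gamma/c}+b^{\gamma/c}\bigr)^c+b^\gamma .
\]
We must bound this by $(a+b)^\gamma$. By homogeneity we may rescale so that $a=1-b$ and $0\leq b\leq1/2$. The right side is then convex in $b$, because $\gamma\geq c\geq1$. It equals $1$ at $b=0$, and it equals $(2^c+1)2^{-\gamma}=1$ at $b=1/2$.
\end{proof}

\begin{prp}\label{prp:reduce}
Let $c\geq1$.
\begin{enumerate}
\item Fix $n\geq4$. If $\Acyc_R(n-2)$ admits the exponent $c$, then so does $\Strat_R(n)$.
\item Suppose that acyclicity of a complex with $N$ simplices can be decided in randomized time $\Ot(N^c)$, uniformly in its dimension. Then the canonical stratification can be computed in randomized time $\Ot(s^{\log_2(1+2^c)})$, uniformly in $n$.
\end{enumerate}
\end{prp}
\begin{proof}
Since $2^{n+1}\leq s+1$, there are $O(\log s)$ rounds and $O(s\log s)$ executions of line \ref{line:test}. Repeat each test $O(\log s)$ times and take the majority, so that with probability at least $2/3$ all the answers are correct. By Remark \ref{rem:simplicial}, each spine has dimension at most $n-2$. A round then costs $\sum_\sigma|P_{\geq\sigma}|^c$ times a power of $\log s$. Now apply \eqref{eq:count} for (1), and apply Lemma \ref{lem:cube} to $P\cup\{\emptyset\}$ for (2).
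\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
Write $\mathsf A\preceq\mathsf B$ if every exponent $c\geq1$ admitted by $\mathsf B$ is admitted by $\mathsf A$. Theorem \ref{thm:hard} and Proposition \ref{prp:reduce}(1) give, for $d\geq2$ and $n\geq4$,
\begin{equation}\label{eq:sandwich}
\Acyc_R(d)\preceq\Strat_R(2d),\qquad \Strat_R(n)\preceq\Acyc_R(n-2).
\end{equation}
Taking $d=2$ and $n=4$ and using Lemma \ref{lem:two} proves (1). If $R$ is a field, then (1), \eqref{eq:sandwich} and Proposition \ref{prp:field} give
\[
\Inv_R\preceq\Strat_R(4)\preceq\Strat_R(n)\preceq\Acyc_R(n-2)\preceq\Inv_R,
\]
which is (2).

The first assertion of (3) follows from \eqref{eq:sandwich}. For the second, $\Inv_\ZZ\preceq\Strat_\ZZ(8)$ by (1), and
\[
\Inv_{\FF_p}\preceq\Acyc_\ZZ(4)\preceq\Strat_\ZZ(8)
\]
by Lemma \ref{lem:smash} and \eqref{eq:sandwich}. For $\Inv_\QQ$, apply Lemma \ref{lem:smash} with the random prime $q$ from the proof of Proposition \ref{prp:inv}, for which $\log q=O(\log m)$.
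\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Part (1) is Proposition \ref{prp:linear}. Part (2) follows from Theorem \ref{thm:equiv}(1),(2) and Proposition \ref{prp:inv}. Part (3) follows from Propositions \ref{prp:integer} and \ref{prp:reduce}(1). For (4), apply Proposition \ref{prp:reduce}(2). Over a field we may take $c=2$, by Propositions \ref{prp:inv} and \ref{prp:field}. Over $\ZZ$ we may take any $c>\omega$, by Proposition \ref{prp:integer}.
\end{proof}

The hard instances in dimension $4$ are suspensions of $3$-manifolds, so they have at most two non-generic simplices. This has a consequence that does not mention stratifications.

\begin{cor}
The problem of deciding whether a closed triangulated $3$-manifold is an $R$-homology sphere admits exactly the same exponents $c\geq1$ as $\Inv_R$.
\end{cor}
\begin{proof}
Lemma \ref{lem:two} and Theorem \ref{thm:hard} turn a matrix of weight $m$ into a closed $3$-manifold with $O(m\log^2m)$ simplices, which is an $R$-homology sphere if and only if the matrix is invertible over $R$. For the converse, stratify the suspension and use Theorem \ref{thm:equiv}(1).
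\end{proof}

\begin{rem}
A dense $N\times N$ matrix with bounded entries has weight $O(N^2)$. So a nearly linear stratification algorithm in dimension $4$ would also test such a matrix for invertibility in time $\Ot(N^2)$.
\end{rem}

\begin{rem}
For $R=\ZZ$ and $n\geq5$ our bounds do not meet. Proposition \ref{prp:integer} needs exact determinants, whereas Proposition \ref{prp:inv} needs only one residue. We do not see how to close the gap with recent algorithms for sparse matrices. That of \cite{Gie26} treats one prime at a time, and the cost of that of \cite{Kel} grows with the logarithm of the condition number, which may be linear in $N$. By Theorem \ref{thm:equiv}(3), the exponent $2$ is attainable in all fixed dimensions if and only if integral acyclicity can be decided in time $\Ot(s^2)$ in all fixed dimensions.
\end{rem}

\end{document}
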